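# A short proof of the size Ramsey formula for stars versus large cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miralaei, Omidi and Shahsiah determined the size Ramsey number $\hat r(K_{1,k},K_n)$ for $n\ge k^3+2k^2+2k$. We give a short, self-contained proof that works for $n\ge 3k^2$. A brief supplement extends the formula to $n\ge 9k$.

## 1. Introduction

Write $G\to(F_1,F_2)$ if every red–blue colouring of $E(G)$ contains a red $F_1$ or a blue $F_2$. The *size Ramsey number* $\hat r(F_1,F_2)$, introduced in [2], is the least number of edges of such a graph $G$. The *restricted* size Ramsey number $\hat r^*(F_1,F_2)$ is the same minimum, taken over those $G$ with the least possible number of vertices.

Faudree and Sheehan [3] determined $\hat r^*(K_{1,k},K_n)$ for all $k,n\ge2$. They conjectured that it equals $\hat r(K_{1,k},K_n)$, and proved this for $k=2$. Pikhurko disproved the conjecture for $n=3$ and $k\ge5$ in [6], and proved the general bound $\hat r(K_{1,k},K_n)\ge k^2\binom{n-1}2$ in [7]. Miralaei, Omidi and Shahsiah [5] proved the conjecture for $n\ge k^3+2k^2+2k$. I know of no other proof of their theorem and no improvement of its range. The following statement contains it.

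**Theorem 1.** *Let $k\ge2$ and $n\ge 3k^2$. Then*
$$
\hat r(K_{1,k},K_n)=\hat r^*(K_{1,k},K_n)=\binom{k(n-1)+1}{2}-
\begin{cases}\binom k2 & k\text{ odd},\\[2pt] k(n-1)/2 & k\text{ even}.\end{cases}
$$

**What is new.** Like [5] and [7], we peel off vertex sets that induce maximum degree less than $k$. The proof in [5] adds up the edges over all these layers. It needs a packing lemma in the complement, a separate theorem for graphs of nearly minimum order, and a stopping rule whose four outcomes are estimated separately.

We use the layers only to find *one* set that induces maximum degree less than $k$ and meets many edges. The point is that a layer of exactly $k$ vertices consists of vertices of high degree, while any two larger layers are joined by many edges. This gives a one-step recurrence (Proposition 5), and the theorem follows by summing an arithmetic progression.

Sections 2–4 prove Theorem 1. The only outside result used is Brooks' theorem, and only for the known upper bound. Section 5, which is not needed for Theorem 1, gives a linear range.

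**Theorem 2.** *The conclusion of Theorem 1 also holds for $k\ge2$ and $n\ge 9k$.*

**Notation.** Fix $k\ge2$ and write $r=n-1$. A colouring is *good* if it has no red $K_{1,k}$ and no blue $K_{r+1}$. A graph is *$r$-Ramsey* if it has no good colouring. For $r\ge1$ put
$$
g(r)=\hat r(K_{1,k},K_{r+1}),\qquad f(r)=\binom{kr+1}2-D(r),
$$
where $D(r)=\binom k2$ for odd $k$, and $D(r)=\max\{\binom k2,kr/2\}$ for even $k$. For $n\ge k$, the right-hand side in Theorem 1 equals $f(r)$.

A set $S\subseteq V(G)$ is *sparse* if $G[S]$ has maximum degree less than $k$. Thus a $(k+1)$-set is sparse exactly when each of its vertices has a non-neighbour in it. We write $\mu(S)$ for the number of edges with at least one end in $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$.

## 2. Two elementary lemmas

The first lemma is due to Favaron [4]; see also [7]. The second is due to Faudree and Sheehan [3]. We prove both.

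**Lemma 3.** *Every graph $G$ has a sparse set $B$ such that each vertex outside $B$ has at least $k$ neighbours in $B$.*

*Proof.* Choose $B$ to maximise $(k-\frac12)|B|-e(G[B])$. Removing a vertex with at least $k$ neighbours in $B$, or adding one with fewer than $k$, would increase this quantity. ∎

**Lemma 4.** *Every graph with $kr+1$ vertices and fewer than $f(r)$ edges has a sparse $(k+1)$-set.*

*Proof.* The complement $H$ has more than $D(r)$ edges. So it has at least $k+1$ non-isolated vertices, and if $k$ is even its edges do not form a matching. List the non-isolated vertices of $H$ component by component, starting with a largest component, so that every initial segment of each component is connected.

The first $k+1$ vertices induce a subgraph of $H$ without isolated vertices, as required, unless the $(k+1)$st vertex starts a new component. In that case the first component has at least three vertices, since otherwise $H$ would be a matching and $k$ would be even. Replace the last vertex of the first component by the $(k+2)$nd vertex of the list. ∎

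## 3. The lower bound

**Proposition 5.** *Let $r\ge2$ and $d=k(r-1)+1$. If $g(r)<f(r)$, then*
$$g(r)-g(r-1)\ge kd-k^2+r.$$

*Proof.* Put $m=g(r)-g(r-1)$. Let $G$ be an $r$-Ramsey graph with $g(r)$ edges and no isolated vertices. Every edge lies in a $K_{r+1}$, since otherwise we could add it in blue to a good colouring of the other edges. Hence $G$ has minimum degree at least $r$.

If $S$ is sparse, then $G-S$ is $(r-1)$-Ramsey. Indeed, colouring the edges inside $S$ red and those leaving $S$ blue creates no red $K_{1,k}$, and a blue clique then has at most one vertex in $S$. Therefore
$$
\mu(S)\le m\qquad\text{for every sparse set } S. \tag{1}
$$

Choose sparse *blocks* $B_1,\dots,B_r$ in turn, obtaining $B_i$ by applying Lemma 3 to $G-(B_1\cup\dots\cup B_{i-1})$. Some vertex $z$ is left over, since otherwise colouring the edges inside blocks red and all others blue would be good. The vertex $z$ has at least $k$ neighbours in every block, and each vertex of a block has at least $k$ neighbours in every earlier block. In particular, all blocks have at least $k$ vertices.

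Call a block *small* if it has exactly $k$ vertices, and *large* otherwise. Let $W$ consist of $z$ and the vertices of the small blocks. A small block is completely joined to $z$ and to all later blocks. So each vertex of $W$ has at least $k$ neighbours in every block not containing it, and
$$
\deg(w)\ge d\qquad\text{for all } w\in W. \tag{2}
$$
If there are $t$ large blocks, then $|W|=k(r-t)+1$. Any two large blocks are joined by at least $k(k+1)$ edges. So by (1), every large block $B$ satisfies
$$
m\ge k(k+1)(t-1)+e(B,W)=(k+1)(d-|W|)+e(B,W). \tag{3}
$$

*Case 1: some sparse $(k+1)$-set has at least $k$ vertices in $W$.* By (2) and the minimum degree, its degrees sum to at least $kd+r$. So (1) gives
$$m\ge kd+r-\tbinom{k+1}2\ge kd-k^2+r.$$

*Case 2: there is no such set.* Then there is a large block $B$, since otherwise Lemma 4 would apply to $G[W]$. A vertex together with $k$ of its non-neighbours forms a sparse set, so each vertex of $B$ has at most $k-1$ non-neighbours in $W$. Counting edges from $k+1$ vertices of $B$ gives $e(B,W)\ge(k+1)(|W|-k+1)$. By (3),
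$$
m\ge(k+1)(d-k+1)=kd-k^2+d+1. \tag{4}
$$
This suffices, as $d\ge r$. ∎

**Proof that $g(r)\ge f(r)$ for $r+1\ge3k^2$.** Put $x_j=f(j)-g(j)$. The all-red colouring shows that $g(1)\ge k=f(1)$, so $x_1\le0$. Since $D$ is non-decreasing, for $j\ge2$ and $d=k(j-1)+1$ we have
$$
f(j)-f(j-1)\le\binom{d+k}2-\binom d2=kd+\binom k2. \tag{5}
$$
By Proposition 5, whenever $x_j>0$,
$$x_j-x_{j-1}\le\tbinom k2+k^2-j<\tfrac32k^2-j.$$
Suppose that $x_r>0$, and let $s<r$ be the largest index with $x_s\le0$. Then
$$
0<x_r-x_s<\sum_{j=s+1}^{r}\Big(\tfrac32k^2-j\Big)=\frac{r-s}{2}\,\big(3k^2-(r+s+1)\big). \tag{6}
$$
Hence $r+1<3k^2$. ∎

## 4. The upper bound

This bound is due to Faudree and Sheehan [3]. For every $r\ge1$ we exhibit an $r$-Ramsey graph with $kr+1$ vertices and $f(r)$ edges. In each of the two graphs below, consider a colouring in which all red degrees are at most $k-1$.

*Delete from $K_{kr+1}$ the edges inside a $k$-set $Q$.* Repeat the following step $r$ times: select a remaining vertex outside $Q$, and discard it together with its red neighbours. Each step discards at most $k$ vertices, so all $r$ steps are possible and some vertex remains. That vertex and the $r$ selected ones form a blue $K_{r+1}$.

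*For even $k$, delete from $K_{kr+1}$ a matching $M$ with $kr/2$ edges.* Let $J$ be the spanning graph formed by $M$ and the red edges. It has maximum degree at most $k$. By Brooks' theorem [1], such a graph is $k$-colourable unless some component is $K_{k+1}$, or $k=2$ and some component is an odd cycle. Such a component would be $k$-regular, so $M$ would match its vertices perfectly. This is impossible because its order is odd. Thus $J$ is $k$-colourable and has an independent set of size $r+1$, which spans a blue $K_{r+1}$.

Finally, a graph on at most $kr$ vertices splits into $r$ sparse sets, so it is not $r$-Ramsey. The two graphs above therefore have the least possible order, and
$$g(r)\le\hat r^*(K_{1,k},K_{r+1})\le f(r).$$
Together with Section 3, this proves Theorem 1. ∎

## 5. Supplement: a linear range

**Proof of Theorem 2.** Keep the hypothesis of Proposition 5 and the notation of its proof. Put $q=m-kd+k^2$, so that the proposition says $q\ge r$. We show that also $q\ge d/3$. Suppose instead that $d>3q$.

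*Step 1: $W$ is large.* If there is no large block, then $|W|=d+k$. If $B$ is a large block, then $e(B,W)\ge k|W|$, and (3) gives $|W|\ge d-q+k^2$. In both cases $|W|>2q+k$.

*Step 2: the surplus vertices meet many edges.* Call a vertex outside $W$ *full* if it has at most $k-1$ non-neighbours in $W$. No block has $k+1$ full vertices, since the count leading to (4) would give $q>d$. So in each $B_i$ we can choose a $k$-set $C_i$ containing all its full vertices. Put
$$C_{r+1}=\{z\},\qquad C=\bigcup_{i\le r+1}C_i,\qquad X=\bigcup_{i\le r}(B_i\setminus C_i).$$
Then $X$ is disjoint from $W$ and contains no full vertex.

For $i<j$, a vertex of $C_j$ has at least $k$ neighbours in $B_i$. So it has at least as many neighbours in $B_i\setminus C_i$ as non-neighbours in $C_i$. Hence at most $\mu(X)$ pairs with ends in different sets $C_i$ are non-edges.

By Lemma 4, $C$ contains a sparse $(k+1)$-set. At least $(k+1)d-\binom{k+1}2$ pairs with ends in different sets $C_i$ meet this set. So (1) gives $m\ge(k+1)d-k^2-\mu(X)$, that is, $\mu(X)\ge d-q>q$.

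*Step 3: a sparse set that meets too many edges.* Take an inclusion-minimal $A\subseteq X$ with $\mu(A)\ge q$. Any $k$ vertices meet at least $kr/2>q$ edges, so $1\le|A|\le k$.

There is a $k$-set $U\subseteq W$ with no edges to $A$. If $|A|=1$, this holds because the vertex of $A$ is not full. Otherwise $A$ is the union of two proper subsets, so $\mu(A)<2q$, and Step 1 provides $U$. The set $A\cup U$ is sparse, and by (2),
$$\mu(A\cup U)\ge q+kd-\tbinom k2>m.$$
This contradicts (1), so $q\ge d/3$.

By (5), whenever $x_j>0$ we now have
$$x_j-x_{j-1}\le\binom k2+k^2-\frac{k(j-1)+1}{3}<\frac k3\Big(\frac{9k}2-j\Big).$$
Summing as in (6) shows that $x_r>0$ forces $r+1<9k$. Section 4 supplies the matching upper bound. ∎

The constant $9$ has not been optimised, but a linear lower bound on $n$ is necessary for the stated formula. For even $k$ and $2\le n<k$, the first graph of Section 4 has fewer edges than that formula gives.
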